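\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Equidistribution of positive words]{Trace polynomials and equidistribution of positive words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a nontrivial positive word in a free group or, more generally, a word in which some letter occurs but its inverse does not. We show that the trace polynomial of $w$ on $SL_2(\CC)$ is composite only if $w$ is a proper power. We deduce that, if $w$ is not a proper power, its word map has geometrically irreducible generic fiber on every simply connected semisimple group, in characteristic zero and in every characteristic exceeding a bound that depends only on $w$. For these words and characteristics, this answers a question on equidistribution in Chevalley groups that Bandman and Kunyavski\u{\i} attribute to Larsen and Shalev. We also show that, if $w$ is positive and not a proper power, $\det(1-w)$ is an irreducible polynomial on tuples of $n\times n$ matrices for every $n\geq 2$.
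\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $F$ be the free group on $x_1,\dots,x_d$. For a group $G$ we identify $G^d$ with the set of homomorphisms $\rho:F\to G$, so that $w\in F$ defines the \emph{word map} $w:G^d\to G$, $\rho\mapsto\rho(w)$. A word is a \emph{proper power} if it equals $v^k$ with $k\geq 2$, and is \emph{positive} if it is a product of the $x_i$ without inverses. The \emph{trace polynomial} of $w$ is the regular function $\tr w$ on $SL_2^d$. It is \emph{composite} over a field $K$ if $\tr w=h(f)$ for some $f\in K[SL_2^d]$ and some $h\in K[z]$ of degree at least two.

The polynomials $D_k,E_k\in\ZZ[z]$ are defined by
$$D_k(\mu+\mu^{-1})=\mu^k+\mu^{-k},\qquad E_k(\mu+\mu^{-1})=\frac{\mu^k-\mu^{-k}}{\mu-\mu^{-1}}.$$
For $k\geq1$ they are monic of degrees $k$ and $k-1$, respectively.

\subsection{On composite trace polynomials}
The following is \cite[Question 4.1]{bk}, where it is attributed to Larsen and Shalev.

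\begin{question}\label{question}
Is a word equidistributed on the finite Chevalley groups of a fixed type if and only if it is not a proper power?
\end{question}

Bandman and Kunyavski\u{\i} study this question for $SL_2$ and $d=2$. They prove that $w$ is equidistributed on the groups $SL_2(\FF_{p^n})$ exactly when $\tr w$ is noncomposite modulo $p$, apart from composition with a power of Frobenius. Proper powers have composite trace, because $\tr v^k=D_k(\tr v)$. The difficulty lies in the converse: the trace polynomial does not determine a word up to conjugacy and inversion, and it is unclear how a decomposition of $\tr w$ should produce a root of $w$. We construct such a root for the following class of words.

\begin{defn}\label{monotone}
A word $w\in F$ is \emph{monotone} if some automorphism of $F$ carries it to
\begin{equation}\label{normalform}
v_1x_1v_2x_1\cdots v_mx_1,\qquad m\geq 1,\quad v_j\in\langle x_2,\dots,x_d\rangle.
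\end{equation}
\end{defn}

\noindent The $v_j$ are arbitrary and may be trivial. Thus every nontrivial positive word is monotone, and so is every word in which some letter occurs with exponents of one sign only. Our main result is the following.

\begin{thm}\label{tracemain}
Let $w$ be a monotone word. Then $\tr w$ is composite over $\CC$ if and only if $w$ is a proper power.
\end{thm}

The proof deforms a real representation $\rho$ in a nilpotent direction. The trace of $\rho(w)$ cannot distinguish a scalar from a Jordan block, but for monotone $w$ the trace of the first-order deformation can. This lets us pass from a root of the trace to a root of the matrix, and from there to a root of the word.

\subsection{Equidistribution in Chevalley groups}
By \cite[Theorem 2]{lst}, equidistribution in groups of bounded rank is governed by the irreducibility of the generic fiber of the word map. For monotone words, the case of $SL_2$ controls all other groups.

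\begin{thm}\label{fibermain}
Let $w$ be a monotone word that is not a proper power. There is an integer $p_0$, depending only on $w$, with the following property. If $K$ is an algebraically closed field of characteristic $0$ or $p>p_0$, and $G$ is a simply connected semisimple group over $K$, then $w:G^d\to G$ is dominant with geometrically irreducible generic fiber.
\end{thm}

For a finite group $\Gamma$, let $P_{w,\Gamma}(\gamma)$ denote the proportion of $\rho\in\Gamma^d$ with $\rho(w)=\gamma$.

\begin{cor}\label{equidistribution}
Let $w$ and $p_0$ be as in Theorem~\ref{fibermain}, and let $\cG$ be a split simply connected semisimple group scheme over $\ZZ$. There is a constant $C$ such that, for every power $q$ of a prime $p>p_0$, the group $\Gamma=\cG(\FF_q)$ satisfies
$$\sum_{\gamma\in\Gamma}\Bigl|P_{w,\Gamma}(\gamma)-\frac1{|\Gamma|}\Bigr|\leq Cq^{-1/2}.$$
The same bound holds for the quotient of $\Gamma$ by its center.
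\end{cor}

Proper powers must be excluded from Theorem~\ref{fibermain}. Indeed, if $k$ is invertible in $K$, a general element of a group of rank $r$ has $k^r$ distinct $k$-th roots.

There is also a consequence for determinants. Helton, Klep, and Vol\v{c}i\v{c} show in \cite{hkv} that an irreducible noncommutative polynomial with nonzero constant term has irreducible determinant on matrices of sufficiently large size. For $1-w$, size two is already enough.

\begin{cor}\label{determinant}
Let $w$ be a positive word that is not a proper power. For every $n\geq 2$, the polynomial $\det(1-w(X_1,\dots,X_d))$ on $M_n(\CC)^d$ is irreducible.
\end{cor}

\noindent This fails for $n=1$ whenever the exponent sums of $w$ have a common factor.

\subsection{Relation to other work and further questions}
The closest earlier results are in \cite[\S 4]{bk}, and concern reduced words $w=x^{a_1}y^{b_1}\cdots x^{a_r}y^{b_r}$ whose trace is composite over $\QQ$. It is shown there that $w$ is \emph{trace-similar} to a proper power, which means that the multisets $\{|a_i|\}$ and $\{|b_i|\}$ are those of a proper power. That $w$ actually is a proper power is proved under extra hypotheses, such as $r$ being prime. Theorem~\ref{tracemain} recovers the order of the syllables, with no condition on their number.

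Equidistribution is known for $x^ay^b$ on $SL_2$ \cite{bg}. In any bounded rank it is known for products of two disjoint words and for words with coprime exponent sums \cite{lst}. For a fixed type and characteristic it holds for a set of words of density one \cite{larsen}. Theorem~\ref{fibermain} applies to each individual positive word that is not a proper power, and to all types at once.

Two of our techniques have earlier sources. The use of the diagonal torus to bring in the polynomials $D_k$ appears for $SL_2$ in \cite{ls,bk}; Section~\ref{section:closure} carries it out for all groups. Lemma~\ref{hill} is a version of the classical description of closed gaps for Hill's equation and periodic Jacobi matrices, and Proposition~\ref{periodic} is a version of the periodicity theorem of Borg and Hochstadt \cite{borg,hoch1,hoch2}. We prove both in the form we need.

We do not answer Question~\ref{question} for arbitrary words, nor for the finitely many primes $p\leq p_0$. Both restrictions come from the use of positivity over $\RR$; see Remark~\ref{signs}. It would be interesting to know whether any prime has to be excluded when $w$ is positive.

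\section{A positive word that is not surjective}

We first show that the results above cannot be extended from the generic fiber to all regular semisimple fibers. The example is a positive variant of the words of Jambor, Liebeck, and O'Brien \cite{jlo}.

Let $u=(xy)^2$ and $v=(yx)^2$, and put
$$w=u(uv)^2=(xy)^4(yx)^2(xy)^2(yx)^2.$$
As a cyclic word, $w$ contains $yy$ exactly twice, and the two occurrences cut it into arcs of lengths $8$ and $12$. Hence $w$ is not a proper power, and Corollary~\ref{equidistribution} applies to it. Both of its exponent sums equal $10$.

\begin{lemma}
If neither $2$ nor $5$ is a square in $\FF_q$, then $w$ takes no value of trace zero on $SL_2(\FF_q)$.
\end{lemma}
\begin{proof}
Put $a=\tr u=\tr v=(\tr xy)^2-2$ and $b=\tr uv$. The Cayley--Hamilton theorem gives $\tr u^2v=ab-a$, and then
$$\tr w=b\tr u^2v-a=\bigl((\tr xy)^2-2\bigr)(b^2-b-1).$$
Neither factor can vanish in $\FF_q$.
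\end{proof}

The hypothesis holds for all primes $q\equiv 3\pmod{40}$.

\section{The integral closure of the class functions}\label{section:closure}

In this section $w$ is any word whose exponent sums $e_1,\dots,e_d$ are not all zero, and $g$ is their greatest common divisor. Let $K$ be an algebraically closed field in which $g$ is invertible. Let $G$ be a simply connected semisimple group over $K$, with maximal torus $T$ and Weyl group $W$.

We use the following facts from \cite{steinberg}. Restriction to $T$ identifies the ring $K[G]^G$ of class functions with $K[T]^W$. Moreover, the fiber of $\chi:G\to\Spec K[G]^G$ through a regular element of $T$ is its conjugacy class, which is isomorphic to $G/T$.

Let $A_G\subset K[G^d]$ be the pullback of $K[G]^G$ by the word map, and let $B_G$ be the integral closure of $A_G$ in $K[G^d]$. Define
$$\pi:T^d\to T,\qquad \pi(s_1,\dots,s_d)=\prod_i s_i^{e_i/g},$$
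so that $w=\pi^g$ on $T^d$. In particular the image of $w$ contains $T$, and $w$ is dominant. After a change of coordinates in $GL_d(\ZZ)$, the map $\pi$ is the first projection. We use $\pi$ to regard $K[T]$ as a subring of $K[T^d]$, and it is integrally closed in that ring. The group $T[g]\rtimes W$ acts faithfully on $T$, with the $g$-torsion subgroup $T[g]$ acting by translations.

\begin{lemma}\label{restriction}
Restriction to $T^d$ is injective on $B_G$. It identifies $A_G$ with $K[T]^{T[g]\rtimes W}$ and $B_G$ with $K[T]^{H\rtimes W}$, for some $W$-stable subgroup $H$ of $T[g]$.
\end{lemma}
\begin{proof}
Pullback by $s\mapsto s^g$ is an isomorphism from $K[T]^W$ onto $K[T]^{T[g]\rtimes W}$. This proves the assertions about $A_G$. Since $B_G$ is a domain integral over $A_G$, each of its nonzero ideals meets $A_G$ nontrivially. So restriction is injective on $B_G$. The image is integral over $K[T]$, hence contained in $K[T]$.

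Conjugation by $G$ fixes $A_G$, so each element of $B_G$ has a finite orbit. As $G$ is connected, it fixes $B_G$. The image of $B_G$ therefore lies in $K[T]^W$. By Galois theory, $\Frac B_G$ is the fixed field in $K(T)$ of a subgroup of $T[g]\rtimes W$ containing $W$, and such a subgroup has the form $H\rtimes W$. Finally, $B_G$ is integrally closed because $K[G^d]$ is. Thus it is the integral closure of $A_G$ in $K(T)^{H\rtimes W}$, which is $K[T]^{H\rtimes W}$.
\end{proof}

\begin{lemma}\label{fibers}
If $B_G=A_G$, then $\chi\circ w$ and $w$ have geometrically irreducible generic fibers.
\end{lemma}
\begin{proof}
Suppose $b\in K(G^d)$ is algebraic over $\Frac A_G$. For some nonzero $a\in A_G$, the product $ab$ is integral over $A_G$. By normality it lies in $K[G^d]$, and hence in $B_G=A_G$. So $\Frac A_G$ is algebraically closed in $K(G^d)$, which gives the assertion for $\chi\circ w$ \cite[4.5.9]{ega}.

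The set of points over which a morphism of finite presentation has geometrically irreducible fiber is constructible \cite[9.7.7]{ega}. Hence, for general $s\in T$, the variety
$$(\chi\circ w)^{-1}(\chi(s))\cong G\times^Tw^{-1}(s)$$
is irreducible. The product $G\times w^{-1}(s)$ is a principal $T$-bundle over this variety, and $T$ is connected, so $w^{-1}(s)$ is irreducible. The conjugates of these elements $s$ contain a dense open subset of $G$, and constructibility gives the assertion for $w$.
\end{proof}

\begin{prop}\label{reduction}
If $B_G\neq A_G$, there are a divisor $k\geq 2$ of $g$ and a function $f\in K[SL_2^d]$ such that $\tr w=D_k(f)$.
\end{prop}
\begin{proof}
We have $H\neq T[g]$, so some character $\nu$ of $T$ is trivial on $H$ but not on $T[g]$. Since $G$ is simply connected, the simple coroots form a basis of the cocharacters of $T$. Hence there is a root $\alpha$ such that $g$ does not divide $\langle\nu,\alpha^\vee\rangle$.

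By Lemma~\ref{restriction}, the coefficients of $\prod_{\sigma\in W}(z-\sigma\nu)$ are restrictions of elements of $B_G$. Pull these elements back along the homomorphism $SL_2\to G$ attached to $\alpha$. This pullback takes $A_G$ into $A_{SL_2}$, and so takes $B_G$ into $B_{SL_2}$. In terms of the coordinate $s$ on the diagonal torus of $SL_2$, the resulting elements restrict to the coefficients of
$$\prod_{\sigma\in W}\bigl(z-s^{\langle\sigma\nu,\alpha^\vee\rangle}\bigr).$$
If $\zeta$ is a primitive $g$-th root of unity, the substitution $s\mapsto\zeta s$ multiplies the root $s^{\langle\nu,\alpha^\vee\rangle}$ by a constant different from $1$. So it does not preserve this polynomial, and $B_{SL_2}\neq A_{SL_2}$.

Now apply Lemma~\ref{restriction} to $SL_2$. It identifies $B_{SL_2}$ with $K[s^h+s^{-h}]$ for a divisor $h<g$ of $g$. Let $f$ correspond to $s^h+s^{-h}$ and put $k=g/h$. The elements $\tr w$ and $D_k(f)$ of $B_{SL_2}$ both restrict to $s^g+s^{-g}$, so they are equal.
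\end{proof}

\section{Products of transvections}

Let $\omega(u,v)=u_1v_2-u_2v_1$ on $\CC^2$. For $a\in\RR^2$, define a nilpotent matrix $N_a$ by $N_av=\omega(a,v)a$. Then
$$\tr(N_aN_b)=-\omega(a,b)^2,\qquad MN_aM^{-1}=N_{Ma}\quad\text{for }M\in SL_2(\RR).$$
Every real nilpotent $2\times 2$ matrix has the form $\pm N_a$.

Fix $m\geq2$, a matrix $U_0\in SL_2(\RR)$, and vectors $a_1,a_2,\ldots\in\RR^2$ such that
\begin{equation}\label{chain}
a_{j+m}=U_0a_j\quad\text{and}\quad\omega(a_j,a_{j+1})\neq0\qquad\text{for all }j\geq1.
\end{equation}
With $t$ a variable, put $P_0=1$ and
$$P_j(t)=(1+tN_{a_1})\cdots(1+tN_{a_j}),\qquad U(t)=P_m(t)U_0,\qquad\Delta(t)=\tr U(t).$$
The coefficient of $t^m$ in $\Delta$ is $\prod_{j=1}^m\omega(a_j,a_{j+1})$, so $\Delta$ has degree exactly $m$.

\begin{lemma}\label{hill}
Let $\varepsilon=\pm1$, and let $t_0\in\CC$ be a multiple root of $\Delta-2\varepsilon$. Then $U(t_0)$ is the scalar matrix $\varepsilon$, and the multiplicity of the root is exactly two.
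\end{lemma}
\begin{proof}
We first show that $t_0$ is real. The real-valued form $Q(v)=\omega(\bar v,v)/2i$ on $\CC^2$ is preserved by $SL_2(\RR)$, and direct expansion gives
$$Q\bigl((1+tN_a)v\bigr)=Q(v)-\Imag(t)\,|\omega(a,v)|^2.$$
Choose $v\neq0$ with $U(t_0)v=\varepsilon v$. Put $u_m=U_0v$ and $u_{j-1}=(1+t_0N_{a_j})u_j$, so that $u_0=\varepsilon v$. Since $Q(u_0)=Q(u_m)$, we have
$$\Imag(t_0)\sum_{j=1}^m|\omega(a_j,u_j)|^2=0.$$
If the sum vanished, all the $u_j$ would equal one nonzero vector, proportional to both $a_1$ and $a_2$. This contradicts \eqref{chain}, so $t_0\in\RR$.

Next we compute to first order at $t_0$. The product rule gives $U'(t_0)=XU(t_0)$, where
$$X=\sum_{j=1}^mN_{b_j},\qquad b_j=P_{j-1}(t_0)a_j\in\RR^2.$$
Note that $\omega(b_1,b_2)=\omega(a_1,a_2)\neq0$. The matrix $U(t_0)$ is real, with determinant $1$ and trace $2\varepsilon$, so it equals $\varepsilon(1\pm N_c)$ for some $c\in\RR^2$. Therefore
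$$0=\Delta'(t_0)=\tr\bigl(XU(t_0)\bigr)=\mp\varepsilon\sum_{j=1}^m\omega(b_j,c)^2.$$
Since $b_1$ and $b_2$ are independent, $c=0$. Thus $U(t_0)=\varepsilon$.

Finally,
$$2-\varepsilon\Delta(t)=\det(U(t)-\varepsilon)=(t-t_0)^2\det X+O\bigl((t-t_0)^3\bigr),$$
and $\det X=-\tfrac12\tr X^2=\sum_{i<j}\omega(b_i,b_j)^2>0$.
\end{proof}

\begin{prop}\label{periodic}
Suppose $\Delta=D_k(\varphi)$ with $k\geq2$ and $\varphi\in\CC[t]$, and put $n=\deg\varphi=m/k$. Then
$$V=\frac{U+E_{k-1}(\varphi)}{E_k(\varphi)}$$
belongs to $SL_2(\CC[t])$, and $V(0)N_{a_j}V(0)^{-1}=N_{a_{j+n}}$ for all $j\geq1$.
\end{prop}
\begin{proof}
For $z=\mu+\mu^{-1}$ we have the identities
\begin{equation}\label{dickson}
D_k(z)^2-4=(z^2-4)E_k(z)^2,\qquad\mu^{\pm k}+E_{k-1}(z)=\mu^{\pm1}E_k(z).
\end{equation}
If $\varphi(t)=\mu+\mu^{-1}$, the eigenvalues of $U(t)$ are $\mu^{\pm k}$. The second identity thus shows that $\det V=1$.

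Let $t_0$ be a root of $E_k(\varphi)$, of multiplicity $r$. Then $\varphi(t_0)=\mu+\mu^{-1}$ with $\mu\neq\pm1$ and $\varepsilon:=\mu^k=\pm1$. By the first identity in \eqref{dickson}, $\Delta-2\varepsilon$ vanishes to order $2r$ at $t_0$. Lemma~\ref{hill} gives $r=1$ and $U(t_0)=\varepsilon$. By the second identity, $E_{k-1}(\varphi(t_0))=-\varepsilon$, so the numerator of $V$ vanishes at $t_0$. Hence $V$ has polynomial entries.

Let $j\geq0$. By \eqref{chain} we have $UP_j=P_{j+m}U_0$, and so
$$E_k(\varphi)\,P_{j+n}^{-1}VP_j=P_{j+n}^{-1}P_{j+m}U_0+E_{k-1}(\varphi)\,P_{j+n}^{-1}P_j.$$
The matrix $P_{j+n}^{-1}P_{j+m}$ is a product of $m-n$ factors $1+tN_{a_i}$, and $P_{j+n}^{-1}P_j$ is a product of $n$ factors $1-tN_{a_i}$. Both terms on the right therefore have degree at most $(k-1)n$, which is the degree of $E_k(\varphi)$. It follows that the polynomial matrix $P_{j+n}^{-1}VP_j$ is constant. Evaluating at $t=0$, we obtain
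$$VP_j=P_{j+n}V(0)\qquad\text{for all }j\geq0.$$
Comparing this equation for $j-1$ and $j$ gives $V(0)(1+tN_{a_j})=(1+tN_{a_{j+n}})V(0)$.
\end{proof}

\begin{rmk}\label{signs}
It matters that all the factors have the same sign. The product
$$-\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}2&-1\\1&0\end{pmatrix}$$
has one factor of the form $1+tN_a$ and one of the form $1-tN_b$. Its trace is $-2-2t^2=D_2(\sqrt{-2}\,t)$, but its value at $t=0$ is not scalar. Factors of both signs would arise below if $x_1$ and $x_1^{-1}$ both occurred in $w$.
\end{rmk}

\section{Trace polynomials of monotone words}

\begin{thm}\label{root}
Let $w$ be monotone, and suppose $\tr w=D_k(f)$ with $k\geq2$ and $f\in\CC[SL_2^d]$. Then $w$ is a $k$-th power in $F$.
\end{thm}
\begin{proof}
An automorphism of $F$ induces an automorphism of the variety $SL_2^d$, so we may assume that $w$ is the word \eqref{normalform}. Extend the sequence $v_j$ by $v_{j+m}=v_j$.

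Fix a Schottky representation $\rho:F\to SL_2(\RR)$, so that $|\tr\rho(u)|>2$ for every $u\neq1$. Put $M_j=\rho(v_1x_1\cdots v_jx_1)$. Let $a\in\RR^2$ be a nonzero vector that is not an eigenvector of any $\rho(v_jx_1)$; this excludes finitely many lines. Define $\rho_t$ by
$$\rho_t(x_1)=\rho(x_1)(1+tN_a),\qquad\rho_t(x_i)=\rho(x_i)\quad\text{for }i\geq2.$$
Moving the constant matrices to the right gives
$$\rho_t(w)=(1+tN_{a_1})\cdots(1+tN_{a_m})\,\rho(w),\qquad a_j=M_ja.$$
We have $M_{j+m}=\rho(w)M_j$ and $\omega(a_j,a_{j+1})=\omega(a,\rho(v_{j+1}x_1)a)\neq0$. Thus \eqref{chain} holds with $U_0=\rho(w)$. The polynomial $\tr\rho_t(w)=D_k(f(\rho_t))$ has degree $m$, so $k$ divides $m$, and in particular $m\geq2$. Put $n=m/k$.

Apply Proposition~\ref{periodic} with $\varphi(t)=f(\rho_t)$. Since $|\tr\rho(w)|>2$, the first identity in \eqref{dickson} shows that $E_k(f(\rho))\neq0$. Hence
$$V_0:=V(0)=\frac{\rho(w)+E_{k-1}(f(\rho))}{E_k(f(\rho))},$$
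and this matrix does not depend on $a$. The proposition says that $M_{j+n}^{-1}V_0M_j$ commutes with $N_a$ for every $j\geq1$. This holds for all $a$ outside finitely many lines, so $M_{j+n}^{-1}V_0M_j$ is scalar. In other words, $M_{j+n}=\pm V_0M_j$. Consequently
$$\rho(v_{j+n+1}x_1)=M_{j+n}^{-1}M_{j+n+1}=\pm M_j^{-1}M_{j+1}=\pm\rho(v_{j+1}x_1).$$
No nontrivial element of $F$ is sent to $\pm1$, so $v_{j+n+1}=v_{j+1}$ for all $j\geq1$. The periodic sequence $(v_j)$ thus has period $n$, and $w=(v_1x_1\cdots v_nx_1)^k$.
\end{proof}

\begin{cor}\label{closed}
If $w$ is monotone and not a proper power, then $B_G=A_G$ for every simply connected semisimple group $G$ over $\CC$.
\end{cor}
\begin{proof}
A monotone word has nonzero image in the abelianization of $F$, so Section~\ref{section:closure} applies. Combine Proposition~\ref{reduction} with Theorem~\ref{root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tracemain}]
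We have already noted that proper powers have composite trace. Suppose that $w$ is not a proper power and that $\tr w=h(f)$. Then $f$ is nonconstant and integral over $A_{SL_2}=\CC[\tr w]$. By Corollary~\ref{closed}, $f=r(\tr w)=r(h(f))$ for some polynomial $r$. This forces $\deg h=1$.
\end{proof}

\section{Generic fibers and equidistribution}

\begin{proof}[Proof of Theorem~\ref{fibermain}]
By Corollary~\ref{closed} and Lemma~\ref{fibers}, the morphism $\tr w:SL_2^d\to\mathbb{A}^1$ has geometrically irreducible generic fiber over $\CC$, hence over $\QQ$. This morphism is defined over $\ZZ$. By constructibility, its fibers are geometrically irreducible over a nonempty open subscheme of $\mathbb{A}^1_{\ZZ}$. So there is an integer $p_0\geq g$ such that the generic fiber is geometrically irreducible in every characteristic $p>p_0$. This integer depends only on $w$.

Let $K$ and $G$ be as in the theorem, and suppose $B_G\neq A_G$. Proposition~\ref{reduction} gives $\tr w=D_k(f)$ over $K$, with $k\geq2$ invertible in $K$. The function $f$ is nonconstant and $D_k$ is a separable map of degree $k$. A general fiber of $\tr w$ is then a disjoint union of $k$ nonempty fibers of $f$, which is a contradiction. Thus $B_G=A_G$, and Lemma~\ref{fibers} completes the proof.
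\end{proof}

\begin{proof}[Proof of Corollary~\ref{equidistribution}]
This is the usual Lang--Weil argument, as in \cite[\S2]{lst}. Let $\delta$ be the dimension of $\cG_{\QQ}$. By Theorem~\ref{fibermain}, constructibility, and generic flatness, there is a nonempty open subscheme $S\subset\cG$ over which the fibers of $w$ are geometrically irreducible of dimension $(d-1)\delta$. For all but finitely many $p$, the open set $S_p=S\cap\cG_{\FF_p}$ is nonempty. For each of the remaining primes $p>p_0$, Theorem~\ref{fibermain} provides a nonempty open set $S_p\subset\cG_{\FF_p}$ with the same property.

The fibers of $w$ and the complements of the $S_p$ are defined by boundedly many equations of bounded degree. The estimates of \cite{lw} therefore hold with constants independent of $p$ and $q$. They give
$$P_{w,\Gamma}(\gamma)=|\Gamma|^{-1}\bigl(1+O(q^{-1/2})\bigr)\quad\text{for }\gamma\in S_p(\FF_q),\qquad\frac{|S_p(\FF_q)|}{|\Gamma|}=1+O(q^{-1}).$$
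Summing the first estimate shows that the complement of $S_p(\FF_q)$ has mass $O(q^{-1/2})$ for $P_{w,\Gamma}$, and the stated bound follows. Pushing both measures forward to a quotient of $\Gamma$ does not increase their distance.
\end{proof}

\section{Irreducibility of determinants}

\begin{proof}[Proof of Corollary~\ref{determinant}]
Let $\theta(X)=\det(1-w(X))$, and let $Z$ be its zero set. Let $\Omega\subset M_n(\CC)^d$ be the set of tuples of invertible matrices for which $w(X)$ has distinct eigenvalues. The complement of $\Omega$ is defined by a nonzero homogeneous polynomial. Since $\theta(0)=1$, this polynomial has no factor in common with $\theta$, so $Z\cap\Omega$ is dense in $Z$.

Let $L$ be the length of $w$. For $X\in Z\cap\Omega$, the function $t\mapsto\theta(tX)=\det(1-t^Lw(X))$ has a simple zero at $t=1$. Hence $\theta$ is squarefree, and it remains to prove that $Z\cap\Omega$ is irreducible.

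Let $T$ be the diagonal torus of $G=SL_n$, and let
$$Y=\{(\rho,s)\in G^d\times T: s\text{ is regular and }\chi(\rho(w))=\chi(s)\}.$$
This variety is finite \'etale over a dense open subset of $G^d$. Each of its components thus dominates $G^d$, and hence $T$. The generic fiber of $Y\to T$ is a base change of the generic fiber of $\chi\circ w$, so it is geometrically irreducible by Corollary~\ref{closed} and Lemma~\ref{fibers}. Therefore $Y$ is irreducible, and $\CC(T)$ is algebraically closed in $\CC(Y)$.

The first diagonal entry $s_1$ is an indivisible character of $T$, because $n\geq2$. So $z^g-s_1^{-1}$ is irreducible over $\CC(T)$, and hence over $\CC(Y)$. The finite \'etale cover $Y'$ of $Y$ defined by this polynomial is irreducible. After a change of coordinates in $GL_d(\ZZ)$,
$$\{(c,\rho,s)\in(\CC^\times)^d\times Y: w(c)s_1=1\}\cong(\CC^\times)^{d-1}\times Y'.$$
This irreducible variety maps onto $Z\cap\Omega$ by $X_i=c_i\rho(x_i)$, which completes the proof.
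\end{proof}

\end{document}
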